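\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gep}{\varepsilon}
\newcommand{\gp}{\varphi}
\newcommand{\gs}{\sigma}
\newcommand{\logZ}{\mathtt{z}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Balanced Ising transfer matrices: a short proof]{Random Ising transfer matrices with balanced disorder: a short proof of the Lyapunov exponent asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giacomin and Greenblatt proved that the top Lyapunov exponent of the Ising chain in a centered random field equals $\kappa_1/(k+\kappa_2)$, up to an error that is exponentially small in the interaction strength $k$. We give a short, self-contained proof. It consists of an algebraic identity, used at two different values of $k$, and of a contour shift for one explicit function. No infinite invariant measure, renewal theorem or relaxation estimate is involved. The argument yields the value of $\kappa_1$, and it requires only Cram\'er's condition in place of a H\"older continuous density.

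\bigskip
\noindent\emph{AMS subject classification (2010 MSC)}: 60K37, 82B44, 37H15
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Background}
Up to a scalar factor, an Ising chain with coupling $J$ and external field $H$ has the transfer matrix
\begin{equation}
M(\gep,Z)\,:=\,\begin{pmatrix}1&\gep\\ \gep Z& Z\end{pmatrix},
\end{equation}
where $\gep=e^{-2J}$ and $Z=e^{-2H}$. A random field corresponds to IID copies $Z_1,Z_2,\ldots$ of a positive random variable $Z$. The free energy density is then, up to an explicit additive term, the top Lyapunov exponent
\begin{equation}
\label{eq:L}
\cL_Z(\gep)\,:=\,\lim_{n\to\infty}\frac1n\,\bbE\log\left\Vert M(\gep,Z_1)\cdots M(\gep,Z_n)\right\Vert ,
\end{equation}
and strong coupling means $\gep\to0$.

For $\bbE[\log Z]<0$ and $1<\bbE[Z]<\infty$, Derrida and Hilhorst \cite{DH} predicted that $\cL_Z(\gep)$ vanishes like a power of $\vert\gep\vert$, with an exponent that depends on the law of $Z$. This was proven in \cite{GGG} for a class of compactly supported laws. In the \emph{balanced} case $\bbE[\log Z]=0$ the power gives way to an inverse logarithm. This behavior was first seen in computations for special laws \cite{NL}, and Giacomin and Greenblatt \cite{GG} established it in a very sharp form. A second proof, under weaker hypotheses, is due to Collin, Giacomin, Greenblatt and Hu \cite{CGGH}. Our purpose is to reach the theorem of \cite{GG} by a much shorter route.

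\subsection{The main result}
Write $\logZ:=\log Z$ and $\gp(\xi):=\bbE[e^{i\xi\logZ}]$. Besides $\bbE[\logZ]=0$, we assume:
\begin{enumerate}
\item exponential tails: for some $\delta>0$
\begin{equation}
\label{eq:tails}
\bbP(\vert\logZ\vert>x)\,=\,O(e^{-\delta x})\quad\text{as }x\to\infty\,;
\end{equation}
\item Cram\'er's condition:
\begin{equation}
\label{eq:Cramer}
\limsup_{t\in\bbR,\ \vert t\vert\to\infty}\vert\gp(t)\vert\,<\,1\,.
\end{equation}
\end{enumerate}
In particular $\gs^2:=\bbE[\logZ^2]\in(0,\infty)$.

\begin{theorem}
\label{th:main}
Set $\kappa_1:=\gs^2/4$. For suitable $\kappa_2\in\bbR$ and $\eta\in(0,1)$, determined by the law of $Z$, we have as $\gep\to0$
\begin{equation}
\label{eq:main}
\cL_Z(\gep)\,=\,\frac{\kappa_1}{\log(1/\vert\gep\vert)+\kappa_2}+O\left(\vert\gep\vert^\eta\right).
\end{equation}
\end{theorem}

This contains \cite[Th.~1.1]{GG}. There \eqref{eq:tails} is assumed together with the existence of a uniformly H\"older continuous density, and a density implies \eqref{eq:Cramer} by the Riemann--Lebesgue Lemma. For the same reason \eqref{eq:Cramer} holds whenever some convolution power of the law of $\logZ$ has a nonzero absolutely continuous part, so atoms are allowed.

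Conjugating by $\mathrm{diag}(1,-1)$ shows that $\cL_Z$ is even. We therefore take $\gep=e^{-k}$, with $k\ge1$ real, and write $\cL(k):=\cL_Z(e^{-k})$.

\subsection{A look at the strategy of proof}
In logarithmic coordinates, the direction of a vector moves under the matrices like a centered random walk with two soft walls at $\pm k$. Let $X_k$ have the stationary law of this chain and consider
\[
g_k(x)\,=\,\bbE\log\left(1+e^{x+X_k}\right).
\]
This function has two uses. Its derivative is a smoothed distribution function of $-X_k$, and it also provides an exact solution of the Poisson equation of the chain. The proof has three steps.
\begin{enumerate}
\item Away from the walls, $g_k'$ is exponentially close to an affine function $\lambda_k(x+k+b_k)$ of slope $\lambda_k=2\cL(k)/\gs^2$.
\item We average the Poisson equation at length $k$ against the stationary law at a length $j\le k/2$, with the two left walls superposed. Up to a small error only the right wall of the short system contributes, and it lies where $g_k'$ is nearly affine. This expresses $b_k$ in terms of the short system alone, so $b_k$ converges exponentially fast.
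\item If $b_k^*$ is the analog of $b_k$ for $-\logZ$, then $1/\lambda_k=2k+b_k+b_k^*$ exactly, and \eqref{eq:main} follows.
\end{enumerate}

\subsection{Relation with the literature and organization of the paper}

\subsubsection{The earlier proofs}
Both \cite{GG} and \cite{CGGH} implement the two-scale idea of \cite{DH}, and both have three substantial parts. First, the chain with a single wall has an infinite invariant measure, whose sharp asymptotics is obtained by a Mellin--Barnes continuation in \cite{GG} and by renewal estimates for ladder variables in \cite{CGGH}. Second, two such measures are glued into a probability, which is shown to be almost invariant. Third, a relaxation bound of order about $k^2$ shows that this probability is close to the invariant one.

We work only with true stationary laws at finite $k$. The second and third parts disappear, and the first is replaced by Lemma~\ref{th:K}, in which no unknown measure appears. The longer proofs do give information beyond \eqref{eq:main}. They approximate the stationary law in Wasserstein distance and express $\kappa_2$ through the one-wall measures, whereas we obtain $\kappa_2$ only as a limit. Moreover \cite{CGGH} also covers power law tails, with a power law remainder.

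\subsubsection{The constants}
The identity $\kappa_1=\gs^2/4$ is due to Collin \cite{C1}; see also De Moor, Sadel and Schulz-Baldes \cite{DSS}, and \cite{CGGH}. A formula for $\kappa_2$ in terms of ladder heights and of a conditioned walk is given in \cite{C2}. We do not use these results.

\subsubsection{Borrowed ideas}
The coordinates and the chain are those of \cite{GG}, and \eqref{eq:Furst} is Furstenberg's formula. Lemma~\ref{th:Poisson} is an instance of a device of Benoist and Quint \cite{BQ}, who solve the Poisson equation for the norm cocycle by averaging the logarithm of a scalar product over the stationary law of the transposed matrices. Functional equations for such averaged logarithms also underlie the exact solutions in \cite{NL}. Dividing by $1-\gp$ and moving the contour within a zero-free strip is classical in renewal theory \cite{Stone}, and it is also a step in \cite{GG}. To our knowledge, the new ingredient is the comparison of two finite lengths in Section~\ref{sec:compare}.

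\subsubsection{Organization}
Section~\ref{sec:chain} contains the exact identities and the statement of the affine approximation, Proposition~\ref{th:affine}. In Section~\ref{sec:compare} we compare two lengths and prove Theorem~\ref{th:main}. Proposition~\ref{th:affine} is proven in Section~\ref{sec:Fourier}.

\section{The Markov chain and its Poisson equation}
\label{sec:chain}

\subsection{The choice of $\eta$}
By \eqref{eq:tails}, $\gp$ is holomorphic for $\vert\Im\xi\vert<\delta$.

\begin{lemma}
\label{th:strip}
There exists $\eta\in(0,\min(1,\delta))$ such that, in the strip $S:=\{\xi\in\bbC:\vert\Im\xi\vert\le\eta\}$, the function $1-\gp$ has only a double zero at the origin, and is bounded away from zero for $\vert\Re\xi\vert\ge1$.
\end{lemma}

\begin{proof}
If $\gp(t)=1$ for a real $t\neq0$, then $\gp(nt)=1$ for every integer $n$, against \eqref{eq:Cramer}. By continuity and \eqref{eq:Cramer}, $\vert1-\gp(t)\vert$ is therefore bounded away from zero for real $\vert t\vert\ge1$. This extends to a thin strip because
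\[
\sup_{t\in\bbR}\vert\gp(t+is)-\gp(t)\vert\,\le\,\bbE\vert e^{-s\logZ}-1\vert\,\longrightarrow\,0\quad\text{as }s\to0\,.
\]
The part $\vert\Re\xi\vert\le1$ of that strip contains finitely many zeros, so after thinning it again only the origin is left. There $1-\gp(\xi)\sim\gs^2\xi^2/2$.
\end{proof}

We fix such an $\eta$ once and for all: it will be the exponent in \eqref{eq:main}. Note that $\bbE[e^{\eta\vert\logZ\vert}]<\infty$ and that the same $\eta$ works for $-\logZ$. From now on the constants $C$, and those implicit in $O(\cdot)$, depend only on $\eta$ and on the law of $\logZ$.

\subsection{About the stationary chain}
Let $h(x):=\log(1+e^x)$. Its first three derivatives are bounded, $0<h'<1$ and $h(x)-h(-x)=x$. The inequality $(a+b)^\eta\le a^\eta+b^\eta$ for $a,b\ge0$, which we use repeatedly, gives $h(x)\le e^{\eta x}/\eta$. Set
\begin{equation}
\label{eq:hk}
\begin{split}
h_k(x)\,:=\,\log\frac{e^{-k}+e^x}{1+e^{x-k}}\,&=\,h(x+k)-k-h(x-k)\\
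&=\,x+h(-x-k)-h(x-k)\,.
\end{split}
\end{equation}
This function is odd, takes values in $(-k,k)$ and describes the action of the matrix:
\begin{equation}
\label{eq:action}
M(e^{-k},e^{z})\begin{pmatrix}1\\ e^x\end{pmatrix}\,=\,e^{h(x-k)}\begin{pmatrix}1\\ e^{z+h_k(x)}\end{pmatrix}.
\end{equation}

The random map $w\mapsto h_k(w+\logZ)$ defines a Feller chain on the compact set $[-k,k]$, so it has an invariant probability. Adding an independent copy of $\logZ$ to a variable with this law, we obtain a variable $X_k$ such that
\begin{equation}
\label{eq:stat}
X_k\,\overset{\text{law}}{=}\,W_k+\logZ\,,\qquad\text{where } W_k:=h_k(X_k)\,.
\end{equation}
Here and below $\logZ$ is independent of $X_k$. For each $k$ we choose any solution of \eqref{eq:stat}; uniqueness plays no role.

\begin{lemma}
\label{th:Furst}
We have
\begin{equation}
\label{eq:Furst}
\cL(k)\,=\,\bbE\,h(X_k-k)\,=\,\bbE\,h(-X_k-k)\,>\,0\,.
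\end{equation}
Moreover there exist $c>0$ and $k_0\ge1$ such that $\cL(k)\ge c/k$ for $k\ge k_0$.
\end{lemma}

\begin{proof}
Let $x_0$ have the law of $X_k$ and be independent of $(Z_n)$, and set $x_n:=\log Z_n+h_k(x_{n-1})$. All the $x_n$ have the same law, which is integrable. Let $P_n:=M(\gep,Z_n)\cdots M(\gep,Z_1)$, which is distributed like the product in \eqref{eq:L}, and take as norm the sum of the absolute values of the entries. By \eqref{eq:action}
\[
\log\left\Vert P_n(1,e^{x_0})^{\mathtt T}\right\Vert\,=\,\sum_{i=0}^{n-1}h(x_i-k)+h(x_n)\,.
\]
Since $P_n$ has positive entries, the left-hand side differs from $\log\Vert P_n\Vert$ by at most $\vert x_0\vert$. Taking expectations and dividing by $n$ gives the first equality in \eqref{eq:Furst}. The second follows from $\bbE[X_k-W_k]=0$ and
\begin{equation}
\label{eq:X-W}
X_k-W_k\,=\,h(X_k-k)-h(-X_k-k)\,.
\end{equation}
This identity now also gives $\bbE\vert X_k-W_k\vert\le2\cL(k)$. As $\vert W_k\vert\le k$, we have $\vert\bbE\,e^{iW_k/k}\vert\ge\cos1$. So by \eqref{eq:stat}
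\[
\vert1-\gp(1/k)\vert\cos1\,\le\,\left\vert\bbE\,e^{iW_k/k}-\bbE\,e^{iX_k/k}\right\vert\,\le\,\frac{2\cL(k)}{k}\,.
\]
The lower bound follows because $1-\gp(1/k)\sim\gs^2/(2k^2)$.
\end{proof}

We will also use the value that $W_k$ would take without the right wall:
\begin{equation}
\label{eq:V}
V_k\,:=\,W_k+h(X_k-k)\,=\,h(X_k+k)-k\,\ge\,X_k\,.
\end{equation}
By \eqref{eq:Furst}, $\bbE[V_k-W_k]=\cL(k)$. The next two bounds say that the interval $[W_k,V_k]$ matters only near $k$. Whatever the value of $X_k$,
\begin{equation}
\label{eq:left}
\int_{W_k}^{V_k}e^{-\eta y}\dd y\,=\,\frac{e^{-\eta V_k}}{\eta}\left(\left(1+e^{X_k-k}\right)^\eta-1\right)\,\le\,\frac{e^{\eta(X_k-V_k-k)}}{\eta}\,\le\,\frac{e^{-\eta k}}{\eta}\,.
\end{equation}
Moreover, by $e^{V_k}=e^{-k}+e^{X_k}$, \eqref{eq:stat} and $W_k\le k$,
\begin{equation}
\label{eq:right}
\bbE\,e^{\eta X_k}\,\le\,\bbE\,e^{\eta V_k}\,\le\,e^{-\eta k}+e^{\eta k}\,\bbE\,e^{\eta\logZ}\,\le\,Ce^{\eta k}\,.
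\end{equation}

\subsection{The Poisson equation and the affine approximation}
Define
\begin{equation}
\label{eq:fg}
f_k(x)\,:=\,\bbE\,h(x+W_k)\quad\text{and}\quad g_k(x)\,:=\,\bbE\,h(x+X_k)\,=\,\bbE\,f_k(x+\logZ)\,.
\end{equation}
Both functions are $1$-Lipschitz and can be differentiated three times under the expectation.

\begin{lemma}
\label{th:Poisson}
For every $x\in\bbR$
\begin{equation}
\label{eq:Poisson}
\cL(k)\,=\,g_k(h_k(x))-f_k(x)+h(x-k)\,.
\end{equation}
\end{lemma}

\begin{proof}
The expression
\[
h(x+h_k(y))+h(y-k)\,=\,\log\left(1+e^{x-k}+e^{y-k}+e^{x+y}\right)
\]
is symmetric in $x$ and $y$, so it equals $h(y+h_k(x))+h(x-k)$. Put $y=X_k$, take expectations and use \eqref{eq:Furst}.
\end{proof}

We define $\lambda_k>0$ and $b_k\in\bbR$ by
\begin{equation}
\label{eq:b}
\lambda_k\,:=\,\frac{2\cL(k)}{\gs^2}\qquad\text{and}\qquad \lambda_k(k+b_k)\,=\,f_k'(0)\,=\,\bbE\,h'(W_k)\,.
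\end{equation}
The proof of the following estimate is postponed to Section~\ref{sec:Fourier}.

\begin{proposition}
\label{th:affine}
For every $k\ge1$ and every $x\in\bbR$
\begin{equation}
\label{eq:affine}
\left\vert g_k'(x)-\lambda_k(x+k+b_k)\right\vert\,\le\,Ce^{\eta(\vert x\vert-k)}\,.
\end{equation}
\end{proposition}

\section{The comparison of two lengths and the proof of the main result}
\label{sec:compare}

\begin{proposition}
\label{th:b}
There exists $b\in\bbR$ such that $b_k=b+O(k^2e^{-\eta k})$ as $k\to\infty$.
\end{proposition}

We first check that this is all we need.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The variable $-\logZ$ satisfies our hypotheses with the same $\gs$ and $\eta$. We mark the objects attached to it by a star. Since $h_k$ is odd, we may take $X_k^*=-X_k$, and then $W_k^*=-W_k$. By \eqref{eq:Furst}, $\lambda_k^*=\lambda_k$. As $h'(w)+h'(-w)=1$, adding the definitions \eqref{eq:b} of $b_k$ and $b_k^*$ gives
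\[
\lambda_k\left(2k+b_k+b_k^*\right)\,=\,1\,.
\]
Apply Proposition~\ref{th:b} to $\logZ$ and to $-\logZ$, and set $\kappa_2:=(b+b^*)/2$. Then
\[
\cL(k)\,=\,\frac{\gs^2}{2}\lambda_k\,=\,\frac{\gs^2/4}{k+\kappa_2+O(k^2e^{-\eta k})}\,=\,\frac{\gs^2/4}{k+\kappa_2}+O\left(e^{-\eta k}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:b}]
Let $j\ge k_0$, $k\ge2j$ and $d:=k-j$. We evaluate \eqref{eq:Poisson} at $x=X_j-d$ and take the expectation. Set $\Delta:=h(X_j-d-k)$. By the first line of \eqref{eq:hk} and \eqref{eq:V}, and by \eqref{eq:stat} and \eqref{eq:fg}, we have respectively
\[
h_k(X_j-d)\,=\,V_j-d-\Delta\qquad\text{and}\qquad\bbE\,f_k(X_j-d)\,=\,\bbE\,g_k(W_j-d)\,.
\]
Since $d+k\ge3j$, we have $0\le\Delta\le e^{\eta(X_j-3j)}/\eta$, so $\bbE[\Delta]=O(e^{-2\eta j})$ by \eqref{eq:right}. As $g_k$ is $1$-Lipschitz, we obtain
\begin{equation}
\label{eq:two}
\begin{split}
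\cL(k)\,&=\,\bbE\left[g_k(V_j-d-\Delta)-g_k(W_j-d)+\Delta\right]\\
&=\,\bbE\int_{W_j}^{V_j}g_k'(y-d)\dd y+O\left(e^{-2\eta j}\right).
\end{split}
\end{equation}
By Proposition~\ref{th:affine}, for every $y\in\bbR$
\[
g_k'(y-d)\,=\,\lambda_k(y+j+b_k)+O\left(e^{-\eta(y+j)}+e^{\eta(y-3j)}\right).
\]
Each of these two error terms contributes $O(e^{-2\eta j})$ to \eqref{eq:two}. For the first use \eqref{eq:left}, and for the second use $\int_{W_j}^{V_j}e^{\eta y}\dd y\le e^{\eta V_j}/\eta$ and \eqref{eq:right}, in both cases at length $j$. We now recall that $\bbE[V_j-W_j]=\cL(j)$ and divide \eqref{eq:two} by $\lambda_k$. Since $1/\lambda_k=O(k)$ by Lemma~\ref{th:Furst}, the result is
\begin{equation}
\label{eq:key}
\frac{\gs^2}{2}\,=\,\cL(j)\,b_k+\bbE\int_{W_j}^{V_j}(y+j)\dd y+O\left(ke^{-2\eta j}\right).
\end{equation}
The expectation in \eqref{eq:key} is finite and does not depend on $k$.

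Given $k\ge2k_0$ and $k'\in[k,k+1]$, write \eqref{eq:key} for $k$ and for $k'$, both times with $j=k/2$, and subtract. Since $1/\cL(j)=O(k)$, we find
\[
\vert b_{k'}-b_k\vert\,\le\,Ck^2e^{-\eta k}\,.
\]
Because $\sum_{n\ge0}(k+n)^2e^{-\eta(k+n)}=O(k^2e^{-\eta k})$, this bound extends, with a larger $C$, to every $k'\ge k$. The claim follows by the Cauchy criterion.
\end{proof}

\section{Fourier estimate: the proof of Proposition~\ref{th:affine}}
\label{sec:Fourier}

The point is to show that $f_k'''$ is small between the walls. To this end we write $h'''$ as the mean increment of a function under one step of the free random walk.

\begin{lemma}
\label{th:K}
There exists a continuous function $K$ on $\bbR$ such that for every $x$
\begin{equation}
\label{eq:K}
\vert K(x)\vert\,\le\,Ce^{-\eta\vert x\vert}\qquad\text{and}\qquad\bbE\int_x^{x+\logZ}K(y)\dd y\,=\,h'''(x)\,.
\end{equation}
\end{lemma}

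\begin{proof}
The function $h''$ is the logistic density, whose Fourier transform is $\Gamma(1+it)\Gamma(1-it)=\pi t/\sinh(\pi t)$. By inversion
\begin{equation}
\label{eq:h3}
h'''(x)\,=\,\int_\bbR\frac{it^2}{2\sinh(\pi t)}\,e^{itx}\dd t\,.
\end{equation}
Set
\[
Q(\xi)\,:=\,\frac{\xi^3}{2(1-\gp(\xi))\sinh(\pi\xi)}\qquad\text{and}\qquad K(x)\,:=\,\int_\bbR Q(t)\,e^{itx}\dd t\,.
\]
By Lemma~\ref{th:strip} and $\eta<1$, the denominator of $Q$ vanishes in $S$ only at the origin, where it has a triple zero. So $Q$ is holomorphic in a neighborhood of $S$. By the same lemma, $Q$ decays exponentially as $\vert\Re\xi\vert\to\infty$, uniformly in $S$. We may thus move the line of integration to $\Im\xi=\eta$ if $x\ge0$, and to $\Im\xi=-\eta$ if $x<0$. This gives the bound on $K$. Finally, by Fubini's Theorem,
\[
\bbE\int_x^{x+\logZ}K(y)\dd y\,=\,\int_\bbR Q(t)\,\frac{\gp(t)-1}{it}\,e^{itx}\dd t\,,
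\]
which is the right-hand side of \eqref{eq:h3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:affine}]
Let $\Phi$ be a primitive of $K$, which is a bounded function. By \eqref{eq:K} and then \eqref{eq:stat},
\[
\begin{split}
f_k'''(x)\,&=\,\bbE\left[\Phi(x+W_k+\logZ)-\Phi(x+W_k)\right]\\
&=\,\bbE\left[\Phi(x+X_k)-\Phi(x+W_k)\right]\,=\,\bbE\int_{W_k}^{X_k}K(x+y)\dd y\,.
\end{split}
\]
We have $\vert K(x+y)\vert\le Ce^{\eta\vert x\vert}e^{-\eta\vert y\vert}$ and
\[
\left\vert\int_{W_k}^{X_k}e^{-\eta\vert y\vert}\dd y\right\vert\,\le\,\frac{e^{-\eta k}}{\eta}\,.
\]
Indeed, if $X_k\ge0$, then $W_k\le X_k\le V_k$ by \eqref{eq:X-W} and \eqref{eq:V}, so the bound follows from the deterministic inequality \eqref{eq:left}. The case $X_k<0$ reduces to this one because $h_k$ is odd. Therefore
\begin{equation}
\label{eq:f3}
\vert f_k'''(x)\vert\,\le\,Ce^{\eta(\vert x\vert-k)}\quad\text{for every }x\in\bbR\,.
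\end{equation}
Integrating \eqref{eq:f3} from the origin we obtain
\[
f_k(x)\,=\,f_k(0)+f_k'(0)\,x+\tfrac12f_k''(0)\,x^2+r_k(x)\,,
\]
with $\vert r_k(x)\vert+\vert r_k'(x)\vert\le Ce^{\eta(\vert x\vert-k)}$. Insert this into $g_k(x)=\bbE\,f_k(x+\logZ)$. Since $\bbE[\logZ]=0$ and $\bbE[e^{\eta\vert\logZ\vert}]<\infty$, we get
\begin{align}
g_k'(x)\,&=\,f_k'(0)+f_k''(0)\,x+O\left(e^{\eta(\vert x\vert-k)}\right),\label{eq:g1}\\
g_k(0)-f_k(0)\,&=\,\tfrac12\gs^2f_k''(0)+O\left(e^{-\eta k}\right).\label{eq:g0}
\end{align}
On the other hand $h_k(0)=0$, so \eqref{eq:Poisson} at $x=0$ gives $g_k(0)-f_k(0)=\cL(k)+O(e^{-k})$. Comparing with \eqref{eq:g0}, we see that $f_k''(0)=\lambda_k+O(e^{-\eta k})$. We substitute this and $f_k'(0)=\lambda_k(k+b_k)$ into \eqref{eq:g1}. Since $\vert x\vert\le e^{\eta\vert x\vert}/\eta$, the outcome is \eqref{eq:affine}.
\end{proof}

\begin{rem}
The proof gives \eqref{eq:main} for every $\eta$ as in Lemma~\ref{th:strip}. If $\logZ$ has a density, then $\gp(\xi)\to0$ as $\vert\Re\xi\vert\to\infty$, uniformly in closed substrips of $\{\vert\Im\xi\vert<\delta\}$. In that case one can take any $\eta\in(0,\min(1,\delta))$ such that $u=0$ is the only complex solution of $\bbE[Z^u]=1$ with $\vert\Re u\vert\le\eta$.
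\end{rem}

\end{document}
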